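\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\renewcommand{\theequation}{e\,\arabic{equation}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\Oi}{{\cal O}_\infty}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Her}{{\rm Her}}

\title{Full extensions, $K_1$-injectivity and unitary equivalence
\thanks{AMS Subject Classification: 46L05, 46L35, 46L80.
Key words: full extensions, corona algebras, $K_1$-injectivity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unital properly infinite \CA\ in which every full positive element dominates the unit. We show that $C$ is $K_1$-injective, and that the remaining hypothesis in Lin's theorem on full extensions holds automatically. When $C=M(B)/B$ with $B$ $\sigma$-unital, we classify all full extensions of a separable amenable \CA\ $A$ by $B$ up to unitary equivalence. For non-unital $A$ the classes form $KK(A,M(B)/B)$. We assume neither the Universal Coefficient Theorem nor that $B$ is stable or simple. We also determine exactly the unital \CA s into which full monomorphisms are classified by $KL$, or by $KK$. Finally we answer a question of Gabe: an $\Oi$-stable homomorphism is strongly $\Oi$-stable if it is full and amenable, but not in general.
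\end{abstract}

\section{Introduction}

Brown, Douglas and Fillmore (\cite{BDF}) classified the essential extensions of $C(X)$ by the compact operators up to unitary equivalence. For a general $\sigma$-unital ideal $B$, an essential extension $0\to B\to E\to A\to 0$ is encoded by a monomorphism $\tau:A\to M(B)/B$. The group $KK^1(A,B)$ describes $\tau$ only after $B$ has been stabilized and a trivial extension has been added. For stable ideals with the corona factorization property, absorption theorems recover a classification of the full extensions (\cite{EK}, \cite{KN}, \cite{G1}, \cite{GR}). We are concerned with ideals which need not be stable.

Lin (\cite{L}) singled out three properties (P1), (P2) and (P3) of a unital \CA\ $C$. They say that full positive elements dominate the unit, that the unit is properly infinite, and that there are enough full approximately central sequences. Assuming all three, he proved that two full monomorphisms from a unital separable amenable \CA\ $A$ to $C$ are approximately unitarily equivalent if and only if they agree in $KL(A,C)$ (Theorem 2.9 of \cite{L}). With $C=M(B)/B$ this classifies full extensions up to approximate unitary equivalence. He realized every class when $A$ satisfies the Approximate Universal Coefficient Theorem (Theorems 2.8 and 2.16 of \cite{L}).

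Building on the work of Kirchberg and Phillips, Gabe (\cite{G2}) later classified by $KK$-theory the full amenable homomorphisms which are strongly $\Oi$-stable. He left open whether every $\Oi$-stable homomorphism is strongly $\Oi$-stable. Gabe, Lin and Ng (\cite{GLN}) obtained a classification up to unitary equivalence when $M(B)/B$ is simple. The most general results we know of are due to Ng and Wang (\cite{NW1}, \cite{NW2}). They classify the strongly $\Oi$-stable extensions with large complement, provided that $M(B)/B$ is properly infinite and $K_1$-injective. The last hypothesis has been verified case by case, for stable ideals, for $\Oi$-stable ideals and for several classes of regular simple ideals (see 3.8 of \cite{NW2}). Ravnanger, R\o rdam and Toyota (\cite{RRT}) have just shown that it does not follow from proper infiniteness.

We prove that (P1) and (P2) imply both (P3) and $K_1$-injectivity. Under these two conditions alone we then classify all full extensions up to unitary equivalence, whatever their complement. For maps into an arbitrary unital \CA\ we give a necessary and sufficient condition for the classification of full monomorphisms. We also settle Gabe's question. The answer is positive for full amenable maps and, using \cite{RRT}, negative already for a unital monomorphism defined on $C([0,1])$.

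The results are stated in Section 2, where Remark \ref{Rcredit} compares them with earlier work. Section 3 derives (P3) and $K_1$-injectivity from a separation lemma. Section 4 gives a class of non-stable examples. Section 5 contains a continuous approximation theorem for amenable maps, and Section 6 answers Gabe's question. Full monomorphisms are classified in Section 7 and full extensions in Section 8.

Our conventions are as follows.

(1) Ideals are closed and two-sided, and homomorphisms preserve adjoints. Unital \CA s, and the algebras called $A$, are nonzero. We write $\Her(b)=\overline{bCb}$ and $q_\infty(C)=l^\infty(C)/c_0(C)$.

(2) An element is {\it full} if it lies in no proper ideal. A monomorphism $h$ is {\it full} if $h(a)$ is full for all $a\ne0$. In a unital \CA, $b\ge0$ is full if and only if $\sum_{i=1}^n x_i^*bx_i=1$ for some $x_i$. In that case $(b-\ep)_+$ is full for small $\ep>0$.

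(3) The symbol $\lesssim$ denotes Cuntz subequivalence, and $p\sim q$ denotes Murray--von Neumann equivalence of projections. An element $b\in C_+$ is {\it properly infinite} if $b\oplus b\lesssim b$. If $b$ is also full, then $c\lesssim b$ for all $c\in M_n(C)_+$ (3.5 of \cite{KR}). Two full properly infinite projections with the same $K_0$-class are equivalent (\cite{Cu}).

(4) {\it Amenable} means nuclear. Thus a completely positive map is amenable if it is a point-norm limit of maps which factor through matrix algebras by completely positive maps.

(5) $U(C)$ is the unitary group, $U_0(C)$ is its identity component, and $\ad u(x)=u^*xu$. We call $C$ {\it $K_1$-injective} if $U(C)/U_0(C)\to K_1(C)$ is injective.

(6) $A^+$ is $A$ with a new unit adjoined, even if $A$ is unital. If $C$ is unital, $h^+:A^+\to C$ is the unital extension of $h:A\to C$.

(7) Let $\bar{\mathbb N}={\mathbb N}\cup\{\infty\}$. As in \cite{Da}, $KL(A,C)$ is the quotient of $KK(A,C)$ in which $x$ and $x'$ are identified when some element of $KK(A,C(\bar{\mathbb N},C))$ evaluates to $x$ at every $n\in{\mathbb N}$ and to $x'$ at $\infty$.

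\section{Main results}

\begin{Def}[\cite{L}]
Let $C$ be a unital \CA. We consider the following properties.

(P1) For every full $b\in C_+$ there is $x\in C$ with $x^*bx=1$.

(P2) There are isometries $t_1,t_2\in C$ with $t_1^*t_2=0$.

(P3) For every separable $C^*$-subalgebra $D\subset C$ there are positive contractions $a_n^{(i)}\in C$, $i,n\ge1$, such that each sequence $\{a_n^{(i)}\}_n$ is full in $l^\infty(C)$ and
$$
\lim_{n\to\infty}\|a_n^{(i)}d-da_n^{(i)}\|=0\quad(d\in D),\qquad
\lim_{n\to\infty}\|a_n^{(i)}a_n^{(j)}\|=0\quad(i\ne j).
$$
\end{Def}

Every unital purely infinite \CA\ has (P1) and (P2). So do many others, such as $B(l^2)$.

\begin{Def}
A nonzero $b\in C_+$ is {\it spectrally full} if every nonzero element of $C^*(b)$ is full in $C$. We introduce the following weakening of (P1).

(P0) For every spectrally full $b\in C_+$ there is $x\in C$ with $x^*bx=1$.
\end{Def}

\begin{thm}\label{MT1}
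A unital \CA\ $C$ has {\rm (P1)} and {\rm (P2)} if and only if it has {\rm (P0)} and {\rm (P3)}. In that case $U(C)/U_0(C)\to K_1(C)$ is an isomorphism.
\end{thm}

\begin{Def}
Let $B$ be non-unital and $\sigma$-unital. Put $Q=M(B)/B$, with quotient map $\pi$. A {\it full extension} of $A$ by $B$ is a full monomorphism $\tau:A\to Q$. It is {\it unitizably full} if $\tau^+$ is a full monomorphism too. This is automatic for non-unital $A$, since $A$ is then essential in $A^+$. For unital $A$ it means that $1-\tau(1_A)$ is full.

Two extensions are {\it weakly unitarily equivalent} if $\tau_2=\ad u\circ\tau_1$ for some $u\in U(Q)$. They are {\it unitarily equivalent} if $u$ can be taken in $\pi(U(M(B)))$.
\end{Def}

\begin{thm}\label{MT2}
Let $B$ be a non-unital $\sigma$-unital \CA\ such that $Q=M(B)/B$ has {\rm (P1)} and {\rm (P2)}. For every separable amenable \CA\ $A$, the map $\tau\mapsto[\tau]$ is a bijection from the unitary equivalence classes of unitizably full extensions of $A$ by $B$ onto $KK(A,Q)$.

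Conversely, this conclusion forces $Q$ to have {\rm (P0)} and {\rm (P2)}, and hence {\rm (P1)} if $Q$ has {\rm (P3)}.
\end{thm}

The next theorem covers all the remaining full extensions, including the unital ones.

\begin{thm}\label{MT3}
Let $A$ be a unital separable amenable \CA, and let $B$ be a non-unital $\sigma$-unital \CA\ such that $Q=M(B)/B$ has {\rm (P1)} and {\rm (P2)}.

{\rm (1)} If $p\in Q$ is a full projection, $x\in KK(A,Q)$ and $x_*[1_A]=[p]$, then there is a full extension $\tau$ with $[\tau]=x$ and $\tau(1_A)=p$.

{\rm (2)} Two full extensions $\tau_1,\tau_2$ are weakly unitarily equivalent if and only if $[\tau_1]=[\tau_2]$ in $KK(A,Q)$ and $1-\tau_1(1_A)\sim1-\tau_2(1_A)$.

{\rm (3)} Let $\tau$ be a full extension and $q=1-\tau(1_A)$. Let $G\subset K_1(Q)$ be the sum of the three subgroups
\begin{gather*}
L=\{[\pi(W)]:W\in U(M(B))\},\qquad N=\{x_*[1_A]:x\in KK^1(A,Q)\},\\
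R=\{[w+1-q]:w\in U(qQq)\},
\end{gather*}
where $R=0$ if $q=0$. For $u,v\in U(Q)$, the extensions $\ad u\circ\tau$ and $\ad v\circ\tau$ are unitarily equivalent if and only if $[u]-[v]\in G$. Thus $K_1(Q)/G$ parametrizes the unitary equivalence classes inside the weak class of $\tau$.
\end{thm}

\begin{Def}
Let $C$ be unital and let $h_1,h_2:A\to C$ be homomorphisms. Following \cite{L}, we call them {\it approximately unitarily equivalent} if $v_n^*h_1(a)v_n\to h_2(a)$ for all $a\in A$, where the $v_n\in C$ are partial isometries with $v_nv_n^*=h_1(1_A)$ and $v_n^*v_n=h_2(1_A)$. If $A$ has no unit, the $v_n$ are required to be unitaries. Replacing the sequence by a norm continuous path gives {\it asymptotic unitary equivalence}.
\end{Def}

\begin{thm}\label{MT4}
For a unital \CA\ $C$ the following are equivalent.

{\rm (1)} $C$ has {\rm (P0)} and {\rm (P2)}.

{\rm (2)} For every separable amenable $A$, the map $h\mapsto[h]$ is a bijection from the asymptotic unitary equivalence classes of full monomorphisms $A\to C$ onto $KK(A,C)$.

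{\rm (3)} For every separable amenable $A$, the map $h\mapsto[h]$ is a bijection from the approximate unitary equivalence classes of full monomorphisms $A\to C$ onto $KL(A,C)$.
\end{thm}

\begin{Def}[\cite{G2}]\label{Dst}
Let $A$ be separable. A homomorphism $h:A\to C$ is {\it strongly $\Oi$-stable} if there are bounded continuous paths $s_t^{(1)},s_t^{(2)}\in C$, $t\ge0$, such that
$$
\lim_{t\to\infty}\|s_t^{(i)}h(a)-h(a)s_t^{(i)}\|=0,\qquad
\lim_{t\to\infty}\|((s_t^{(i)})^*s_t^{(j)}-\delta_{ij})h(a)\|=0
$$
for $a\in A$ and $i,j=1,2$. It is {\it $\Oi$-stable} if there are sequences with these properties.
\end{Def}

\begin{thm}\label{MT5}
{\rm (1)} Let $A$ be separable, let $C$ be any \CA, and let $h:A\to C$ be a full amenable monomorphism. The following are equivalent: {\rm (a)} $h(a)$ is properly infinite for all nonzero $a\in A_+$; {\rm (b)} $h$ is $\Oi$-stable; {\rm (c)} $h$ is strongly $\Oi$-stable.

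{\rm (2)} There is a unital monomorphism from $C([0,1])$ to a separable unital \CA\ which is $\Oi$-stable but not strongly $\Oi$-stable.
\end{thm}

\begin{Remark}\label{Rcredit}
All the $KK$-theory comes from Gabe's existence and uniqueness theorems, quoted in \ref{Gabe}. For amenable $A$ and a corona algebra as target, (a)$\Rightarrow$(c) in Theorem \ref{MT5} is due to Ng and Wang (3.8 of \cite{NW1}; see 2.6 of \cite{NW2}). Applying their result to the corona of $C_0([0,\infty),C)$ gives another route to the sufficiency of (1) in Theorem \ref{MT4}. We give a direct proof, which allows any target and any amenable map.

Given those results, the new step in the first half of Theorem \ref{MT2} is Theorem \ref{MT1}. That theorem also removes the $K_1$-injectivity hypothesis from Theorem 3.7 of \cite{NW2}, which includes non-full extensions, whenever the corona algebra has (P1). The hypothesis cannot simply be deleted there; see \ref{Rlast}. Unital extensions were treated in \cite{GR} for stable ideals and in \cite{GLN} for simple corona algebras.

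We have not decided whether (P0) and (P2) imply (P1) in the absence of (P3). By Lemma \ref{Ltree}, a counterexample would have a full hereditary subalgebra without two orthogonal full positive elements.
\end{Remark}

\section{\CA s with properties (P1) and (P2)}

We use (P1) in the following form: if $b\ge0$ is full, then $b^{1/2}C$ contains an isometry. For purely infinite $C$, the next lemma follows from the recent theorem that such algebras are strongly purely infinite (Theorem 1.1 of \cite{O}). Here nothing is assumed about the elements which are not full.

\begin{Lem}\label{Lsep}
Let $C$ have {\rm (P1)} and {\rm (P2)}. For every compact set $K\subset C$ and every $\ep>0$ there are isometries $s,t\in C$ with $\|s^*ct\|\le\ep$ for all $c\in K$.
\end{Lem}

\begin{proof}
Such an estimate survives when $s$ and $t$ are multiplied on the right by isometries. We may therefore treat the points of a finite net in $K$ one after another, and it suffices to consider one element $c$.

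Let $t_1,t_2$ be as in (P2). Put $d=(\ep^2-c^*c)_+$ and let $I$ be the ideal generated by $d$. The element $c^*c+d$ is invertible. Put
$$
y=c(c^*c+d)^{-1}t_1,\qquad b=yy^*+d.
$$
Modulo $I$ we have $y^*c=t_1^*$, so
\begin{equation}\label{e1}
y^*ct_1-1\in I,\qquad y^*ct_2\in I.
\end{equation}
The ideal generated by $b$ contains $y$ and $I$, so $b$ is full by (\ref{e1}). Choose an isometry $s\in b^{1/2}C$. By (\ref{e1}) again, $(ct_2)^*b(ct_2)\in I$. Hence $b^{1/2}ct_2\in I$, and
\begin{equation}\label{e2}
s^*ct_2\in I.
\end{equation}

Put $k=c^*ss^*c$ and $d'=(\ep^2-k)_+$, and let $J$ be the ideal generated by $d'$. In $C/J$ we have $c^*c\ge k\ge\ep^2$. Thus $d\in J$, that is, $I\subset J$. Now (\ref{e2}) gives $0=t_2^*kt_2\ge\ep^2$ in $C/J$. So $J=C$.

Since $d'$ is full, there is an isometry $t=(d')^{1/2}x$. As $(d')^{1/2}k(d')^{1/2}\le\ep^2d'$, we obtain
$$
(s^*ct)^*(s^*ct)=t^*kt\le\ep^2x^*d'x=\ep^2.\qedhere
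$$
\end{proof}

For isometries we write $v\sim_h w$ if they are joined by a continuous path of isometries. Parts (1) and (2) below are standard (see \cite{Cu} and Section 2 of \cite{BRR}).

\begin{Lem}\label{Lhom}
Let $C$ be a unital \CA\ with {\rm (P2)}.

{\rm (1)} If $v,w$ are isometries with $\|v^*w\|<1$, then $v\sim_h w$.

{\rm (2)} If $u\in U(C)$, $[u]=0$ in $K_1(C)$, and $us\sim_h s$ for some isometry $s$, then $u\in U_0(C)$.

{\rm (3)} Suppose that $C$ also has {\rm (P1)}. If $v,v',w,w'$ are isometries with $v^*v'=w^*w'=0$, then $v\sim_h w$.
\end{Lem}

\begin{proof}
(1) For $x_\lambda=(1-\lambda)v+\lambda w$, $0\le\lambda\le1$, we have
$x_\lambda^*x_\lambda\ge(1-\lambda)^2+\lambda^2-2\lambda(1-\lambda)\|v^*w\|>0$. Take the path $x_\lambda|x_\lambda|^{-1}$.

(2) Let $s_\lambda$ join $s$ to $us$, and put $p=ss^*$. There is a unitary path $z_\lambda$ with $z_0=1$ and $z_\lambda pz_\lambda^*=s_\lambda s_\lambda^*$. The unitaries $s_\lambda s^*+z_\lambda(1-p)$ start at $1$ and carry $s$ to $s_\lambda$. After multiplying $u$ by an element of $U_0(C)$, we may thus assume that $up=pu=p$.

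Choose $n$ with $u\oplus1_n\in U_0(M_{n+1}(C))$. Since $p$ is full and properly infinite, there is $W_0\in M_{1,n+1}(C)$ with $W_0^*W_0=p\oplus1_n$ and $W_0W_0^*\le p$. The row $W=W_0+(1-p,0,\dots,0)$ satisfies $W^*W=1_{n+1}$. The map $y\mapsto WyW^*+1-WW^*$ sends $U_0(M_{n+1}(C))$ into $U_0(C)$, and it sends $u\oplus1_n$ to $u$.

(3) By \ref{Lsep} there are isometries $s,t$ with $\|s^*v^*wt\|\le1/2$. By (1),
$$
v\sim_h v'\sim_h vs\sim_h wt\sim_h w'\sim_h w.\qedhere
$$
\end{proof}

\begin{Lem}\label{Ltree}
Let $C$ be unital. Suppose that $\Her(b)$ contains two orthogonal full positive elements whenever $b\in C_+$ is full. Then each such $\Her(b)$ contains a spectrally full element. In particular {\rm (P0)} implies {\rm (P1)} for $C$.
\end{Lem}

\begin{proof}
We index elements by finite words $w$ in $0$ and $1$. Put $b_\emptyset=b$. Given a full $b_w\ge0$, choose orthogonal full $y_0,y_1\in\Her(b_w)_+$. Choose $\ep>0$ so that both $b_{wi}=(y_i-\ep)_+$ are full, and put $a_{wi}=\min(1,y_i/\ep)$.

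For nonempty words, $a_w$ acts as a unit on $b_w$ and on each $a_{w'}$ with $w'$ properly extending $w$. Also $a_wa_{w'}=0$ if neither word extends the other. So the $a_w$ commute, and
$$
c=\sum_{n\ge1}2^{-n}\sum_{|w|=n,\ w_n=1}a_w
$$
is a positive contraction in $\Her(b)$.

Pass to a nonzero quotient of $C$. There each $b_w$ is nonzero, so $1$ is in the spectrum of each $a_w$. Let $\sigma$ be an infinite word. By compactness, some character of the algebra generated by the $a_w$ takes the value $1$ on $a_w$ for all initial segments $w$ of $\sigma$. It vanishes on the other $a_w$, so its value on $c$ is $\sum2^{-n}\sigma_n$. Thus $c$ has spectrum $[0,1]$ in every nonzero quotient. Every such quotient map is therefore injective on $C^*(c)$, and $c$ is spectrally full. Under (P0) we get $1\lesssim c\lesssim b$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MT1}}

\begin{proof}
Assume (P1) and (P2). Then (P0) is clear. Let $u\in U(C)$ with $[u]=0$. By \ref{Lhom}(3), $t_1\sim_h ut_1$, so $u\in U_0(C)$ by \ref{Lhom}(2). Surjectivity onto $K_1(C)$ holds in every properly infinite unital \CA\ (\cite{Cu}).

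To prove (P3), let $D\subset C$ be separable. We may assume $1\in D$. Let $F_1\subset F_2\subset\cdots$ be finite self-adjoint sets with dense union in $D$, and fix $n$. Applying \ref{Lsep} successively to each pair of indices, we find for every $k$ isometries $v_{1,k},\dots,v_{n,k}$ with $\|v_{i,k}^*dv_{j,k}\|\le1/k$ for $d\in F_k$ and $i\ne j$. They define isometries $v_1,\dots,v_n\in q_\infty(C)$ with $v_i^*Dv_j=0$ for $i\ne j$.

Let $E_i$ be the \CA\ generated by $Dv_iv_i^*D$. Then $E_iE_j=0$ for $i\ne j$, and $E_i$ is an ideal of $D+E_i$ containing $v_iv_i^*$. A quasi-central approximate identity provides a positive contraction $a_i\in E_i$ with $\|a_iv_i-v_i\|<1/2$ and $\|a_id-da_i\|<1/n$ for $d\in F_n$. Lift the $a_i$ to sequences of positive contractions and take a sufficiently late coordinate. This gives positive contractions $a_n^{(i)}$ and isometries $w_n^{(i)}$ in $C$, $i\le n$, such that
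$$
\|a_n^{(i)}d-da_n^{(i)}\|<1/n,\qquad \|a_n^{(i)}a_n^{(j)}\|<1/n,\qquad
(w_n^{(i)})^*a_n^{(i)}w_n^{(i)}\ge1/2
$$
for $d\in F_n$ and $i\ne j$. Put $a_n^{(i)}=w_n^{(i)}=1$ for $i>n$. The last inequality shows that $\{a_n^{(i)}\}_n$ is full in $l^\infty(C)$. So (P3) holds.

Now assume (P0) and (P3). Let $b\ge0$ be full, with $\sum_k x_k^*bx_k=1$. Apply (P3) to the algebra generated by $b$ and the $x_k$, and let $a^{(i)}\in q_\infty(C)$ be the class of $\{a_n^{(i)}\}_n$. Put
$$
y_n=b^{1/2}(a_n^{(1)}-a_n^{(2)})b^{1/2}.
$$
The sequences $\{(y_n)_+\}$ and $\{(y_n)_-\}$ represent $ba^{(1)}$ and $ba^{(2)}$. These are full in $q_\infty(C)$, because $\sum_kx_k^*ba^{(i)}x_k=a^{(i)}$. Hence, for large $n$, $(y_n)_+$ and $(y_n)_-$ are orthogonal full elements of $\Her(b)$. Lemma \ref{Ltree} gives (P1). Applying (P1) to two orthogonal full positive elements gives (P2).
\end{proof}

\section{Non-stable examples}

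Lemma \ref{Lsep} lets us patch isometries together. This extends the examples in Section 4 of \cite{L} to arbitrary base spaces and to non-simple fibres.

\begin{Prop}
Let $D$ be a unital \CA\ with {\rm (P1)} and {\rm (P2)}. Let $X$ be a non-compact, $\sigma$-compact, locally compact Hausdorff space, and put $B=C_0(X,D)$. Then $M(B)$ and $M(B)/B$ have {\rm (P1)} and {\rm (P2)}. In particular Theorems \ref{MT2} and \ref{MT3} apply to $B$.
\end{Prop}

\begin{proof}
We have $M(B)=C_b(X,D)$, so (P2) is clear. Let $b\in M(B)_+$ be full, and choose $0<\delta<1$ with $(b-\delta)_+$ full. For each $x\in X$ there is an isometry $v\in(b(x)-\delta)_+^{1/2}D$, and it satisfies $v^*b(x)v\ge\delta$. So there are a locally finite cover $U_1,U_2,\dots$ of $X$ by relatively compact open sets, and isometries $v_i\in D$, with $v_i^*b(x)v_i\ge\delta/2$ on $U_i$.

Go through the pairs $i<j$ with $U_i\cap U_j\ne\emptyset$. For each of them use \ref{Lsep} to multiply $v_i$ and $v_j$ on the right by isometries, so that
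$$
\|v_i^*v_j\|\le2^{-i-j},\qquad \|v_i^*b(x)v_j\|\le2^{-i-j}\delta/4\quad(x\in U_i\cap U_j).
$$
Each $v_i$ is changed finitely often, and earlier estimates persist. Let $\{\phi_i\}$ be a partition of unity subordinate to the cover, and put $v=\sum_i\phi_i^{1/2}v_i$. Then $v^*v\le2$ and $v^*bv\ge\delta/4$. So $M(B)$ has (P1).

Finally, (P1) passes to quotients (cf.\ 3.2 of \cite{L}). Indeed, if $b\ge0$ and $z=1-\sum x_i^*bx_i$ lies in the ideal, then $b+|z|$ is full and has the same image as $b$.
\end{proof}

\section{Amenable completely positive maps}

In this section $A$ is separable. Approximating amenable maps by excising pure states is a method of Kirchberg (see \cite{KR2} and Section 5 of \cite{L}). To get a continuous path we make consecutive approximations orthogonal, by building them from different irreducible representations wherever possible.

A sequence of positive elements $e_k\in A$ of norm one {\it excises} a state $\omega$ if $\|e_kae_k-\omega(a)e_k^2\|\to0$ for all $a\in A$. Every pure state can be excised (\cite{AAP}).

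\begin{Lem}\label{Lexc}
If $\{e_k\}$ and $\{e_l'\}$ excise inequivalent pure states $\omega$ and $\omega'$, then $\|e_kae_l'\|\to0$ as $k,l\to\infty$, for every $a\in A$.
\end{Lem}

\begin{proof}
Let $(\rho,\xi)$ and $(\rho',\xi')$ be the GNS representations. By Kadison's transitivity theorem (2.8.3 of \cite{Di}) there is $x=x^*\in A$ with $\rho(x)\xi=0$ and $\rho'(xa)\xi'=\rho'(a)\xi'$. For $y=xa$ we have $\omega(yy^*)=0$ and $\omega'((a-y)^*(a-y))=0$. Hence $\|e_ky\|\to0$ and $\|(a-y)e_l'\|\to0$.
\end{proof}

Call an irreducible representation $\rho$ {\it isolated} if $\rho(e)\ne0$ for some projection $e\in A$ with $eAe={\mathbb C}e$. A unit vector in the range of $\rho(e)$ then gives a pure state $\omega$ with
\begin{equation}\label{e3}
eae=\omega(a)e\quad(a\in A).
\end{equation}
Fix a set $\Omega$ containing one pure state from each equivalence class. In the isolated classes we choose states of the form (\ref{e3}), and we call these states isolated.

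\begin{Lem}\label{Lapp}
Let $T\subset\Omega$ be a finite set of non-isolated states. Every amenable completely positive map $\psi:A\to D$ is a point-norm limit of maps
\begin{equation}\label{e4}
a\mapsto\sum_{\omega\in S}\sum_{r,s=1}^N\omega(d_{\omega,r}^*ad_{\omega,s})\,c_{\omega,rs},
\end{equation}
where $S\subset\Omega\setminus T$ is finite, $d_{\omega,r}\in A$ and $(c_{\omega,rs})_{r,s}\in M_N(D)_+$.
\end{Lem}

\begin{proof}
Let $J$ be the common kernel of the GNS representations of the states in $\Omega\setminus T$. We claim that $J=0$. Every irreducible representation of $J$ comes from a state in $T$. If $J\ne0$, it therefore has finitely many ideals and contains a nonzero simple ideal $J_0$. Since $J_0$ is separable and has finitely many classes of irreducible representations, it is of type I by Glimm's theorem (Section 6.8 of \cite{Pe}). So it is elementary, and it contains a nonzero projection $e$ with $eAe={\mathbb C}e$. An irreducible representation which does not kill $e$ is isolated and comes from $T$. This contradiction proves the claim.

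We may assume that $\psi=\beta\circ\alpha$, with $\alpha:A\to M_k$ and $\beta:M_k\to D$ completely positive. The functional $(a_{rs})\mapsto\sum_{r,s}\alpha(a_{rs})_{rs}$ on $M_k(A)$ is positive. Since $J=0$, the positive functionals
$$
(a_{rs})\mapsto\sum_{r,s}\omega(d_r^*a_{rs}d_s),\qquad \omega\in\Omega\setminus T,\ d_r\in A,
$$
determine the positive cone of $M_k(A)$. By the Hahn--Banach theorem, their finite sums are weak* dense among all positive functionals. So, on a given finite subset of $A$, all entries $\alpha(a)_{rs}$ are approximated by sums $\sum_j\omega_j(d_{j,r}^*ad_{j,s})$.

Now $\psi(a)=\sum_{r,s}\alpha(a)_{rs}\beta(e_{rs})$, and the matrix $(\beta(e_{rs}))$ is positive. Collecting the terms with the same state into a block diagonal matrix gives (\ref{e4}).
\end{proof}

\begin{thm}\label{Tdom}
Let $h:A\to C$ be a full monomorphism such that $h(a)$ is properly infinite for all nonzero $a\in A_+$. Let $\psi:A\to M_m(C)$ be an amenable completely positive contraction. Then there is a continuous path $v_t\in M_{1,m}(C)$ with
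$$
\limsup_{t\to\infty}\|v_t\|\le1\quad\text{and}\quad\lim_{t\to\infty}v_t^*h(a)v_t=\psi(a)\quad(a\in A).
$$
\end{thm}

\begin{proof}
For each $\omega\in\Omega$ we choose an excising sequence $\{e_{\omega,k}\}$ and full properly infinite elements $b_{\omega,k}\in C_+$ with $h(e_{\omega,k})b_{\omega,k}=b_{\omega,k}$. If $\omega$ is not isolated, take any excising sequence $\{e_k\}$ and put
$$
e_{\omega,k}=\min\big(1,(1+1/k)e_k\big),\qquad b_{\omega,k}=h\big((e_k-k/(k+1))_+\big).
$$
If $\omega$ is isolated, let $e_{\omega,k}=e$ be as in (\ref{e3}). In this case let $b_{\omega,1},b_{\omega,2},\dots$ be mutually orthogonal subprojections of $h(e)$, each equivalent to $h(e)$.

Let $\{u_n\}$ be an approximate identity of $A$, and let $F_1\subset F_2\subset\cdots$ be finite sets with dense union in $A$. Put
$$
G_n=\{u_nau_n,\ u_nau_{n+1}:a\in F_n\cup\{1\}\}.
$$
By \ref{Lapp} we can choose inductively maps $\psi_n$ of the form (\ref{e4}), with sets of states $S_n$, such that $\|\psi_n(a)-\psi(a)\|<1/n$ on $G_n$ and every state in $S_n\cap S_{n+1}$ is isolated.

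Fix $n$, and use the notation (\ref{e4}) for $\psi_n$. For each $k$ we have $(c_{\omega,rs})\lesssim b_{\omega,k}$. So there are $x_{\omega,r}\in b_{\omega,k}^{1/2}M_{1,m}(C)$ with $\|x_{\omega,r}^*x_{\omega,s}-c_{\omega,rs}\|<1/k$. These elements depend on $k$, but their norms are bounded independently of $k$. Put
$$
w_{n,k}=\sum_{\omega\in S_n}\sum_rh(d_{\omega,r})x_{\omega,r}.
$$
Then $w_{n,k}^*h(a)w_{n,k}$ is the sum of the terms
$$
x_{\omega,r}^*\,h(e_{\omega,k}d_{\omega,r}^*ad_{\omega',s}e_{\omega',k})\,x_{\omega',s}.
$$
Using excision when $\omega=\omega'$, and \ref{Lexc} otherwise, we get
\begin{equation}\label{e5}
\lim_{k\to\infty}w_{n,k}^*h(a)w_{n,k}=\psi_n(a)\quad(a\in A).
\end{equation}
Expand $w_{n,k}^*h(a)w_{n+1,l}$ in the same way. The terms with $\omega\ne\omega'$ tend to zero as $k,l\to\infty$. If $\omega=\omega'$, then $\omega$ is isolated, and $b_{\omega,k}h(A)b_{\omega,l}=0$ for $k\ne l$ by (\ref{e3}). Therefore
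\begin{equation}\label{e6}
\lim_{k\to\infty}\ \sup_{l>k}\|w_{n,k}^*h(a)w_{n+1,l}\|=0\quad(a\in A).
\end{equation}

Choose $k(1)<k(2)<\cdots$ so that, at $k=k(n)$, the errors in (\ref{e5}) and (\ref{e6}) are less than $1/n$ on $G_n$. Put $v_n=h(u_n)w_{n,k(n)}$. Then $\|v_n\|^2\le1+2/n$ and $\|v_n^*v_{n+1}\|<1/n$. Moreover
$$
v_n^*h(a)v_n\to\psi(a),\qquad v_n^*h(a)v_{n+1}\to0,
$$
first for $a\in\bigcup F_n$ and then for all $a\in A$. The path
$v_{n+\lambda}=(1-\lambda)^{1/2}v_n+\lambda^{1/2}v_{n+1}$, $0\le\lambda\le1$, has the required properties.
\end{proof}

\section{Asymptotic commutants}

\noindent{\bf Proof of Theorem \ref{MT5}(1)}

\begin{proof}
Clearly (c) implies (b). If (b) holds, the rows $v_n=(s_n^{(1)},s_n^{(2)})$ satisfy $v_n^*h(a)v_n\to h(a)\oplus h(a)$, which gives (a).

Assume (a), and apply \ref{Tdom} to $\psi=h\oplus h:A\to M_2(C)$. For $a\in A$ put $y_t=h(a)v_t-v_t\psi(a)$. Since $\psi$ is multiplicative,
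$$
\|y_t^*y_t-\psi(a)^*(v_t^*v_t-1)\psi(a)\|\to0.
$$
As $\limsup\|v_t\|\le1$, this forces $y_t\to0$. Consequently
$v_t^*v_t\psi(a)=v_t^*h(a)v_t-v_t^*y_t\to\psi(a)$. So the two entries of $v_t$ satisfy Definition \ref{Dst}.
\end{proof}

For the second part we use the following result.

\begin{thm}[Theorem 1.1 of \cite{RRT}]\label{TRRT}
There are a unital properly infinite \CA\ $P$ and a unitary $u\in P$ such that $[u]=0$ in $K_1(P)$ and $u\notin U_0(P)$.
\end{thm}

Blanchard, Rohde and R\o rdam (\cite{BRR}) related $K_1$-injectivity to the free product $\Oi*\Oi$. We spread infinitely many free copies of $\Oi$ along a half-line, so that each copy is available only on a bounded part of it.

\medskip
\noindent{\bf Proof of Theorem \ref{MT5}(2)}

\begin{proof}
Let $t_1,t_2,\dots$ be the generators of $\Oi$. Let ${\cal T}$ be the universal \CA\ generated by three isometries $r_1,r_2,r_3$ with orthogonal ranges. The projection $e=1-\sum r_ir_i^*$ is nonzero, and $e{\cal T}e={\mathbb C}e$.

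Let $D$ be the unital full free product of a sequence of copies of $\Oi$, with embeddings $\iota_1,\iota_2,\dots$. Let $D_n$ be generated by the $\iota_k(\Oi)$ with $k\ge n$. Put
$$
C=\{f\in C([0,\infty],D\otimes{\cal T}):f(x)\in D_n\otimes{\cal T}\text{ whenever }x\ge n\ge1\}.
$$
Define a unital monomorphism $h:C([0,\infty])\to C$ by
$$
h(g)(x)=g(x)\,1\otimes e+g(\infty)\,1\otimes(1-e).
$$

{\it $h$ is $\Oi$-stable.} By a {\it pair} we mean a row $Z$ of length two with $Z^*Z=1_2$. Pairs with $Z^*Z'=0$ are joined by the path of pairs $\cos\theta\,Z+\sin\theta\,Z'$. In $\Oi\otimes{\cal T}$, the pairs
$$
Z_0=(t_1\otimes1,\,t_2\otimes1),\qquad Z_1=(1\otimes r_1,\,1\otimes r_2)
$$
are both orthogonal to $(t_3t_1\otimes r_3,\,t_3t_2\otimes r_3)$. So they are joined by a path of pairs $Z_\lambda$, $0\le\lambda\le1$. Extend it constantly for $\lambda\le0$ and for $\lambda\ge1$. Then
$$
S_n(x)=(\iota_n\otimes{\rm id})(Z_{x-n+1})
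$$
defines a pair over $C$. Its entries commute with $h(g)(x)$ for $x\le n-1$. For $x\ge n-1$, the distance from $h(g)(x)$ to the scalar $g(\infty)$ is at most $\sup_{x\ge n-1}|g(x)-g(\infty)|$, which tends to zero. So $h$ is $\Oi$-stable.

{\it $h$ is not strongly $\Oi$-stable.} Suppose that $s_t^{(1)},s_t^{(2)}$ are as in \ref{Dst}. Define a continuous family of rows $Y=(Y_1,Y_2)$ over $D$ by
$$
Y_i(t,x)\otimes e=(1\otimes e)s_t^{(i)}(x)(1\otimes e).
$$
The entries of $Y(t,x)$ lie in $D_n$ when $x\ge n$. Take $g$ with $g=1$ on $[0,n]$ and $g(\infty)=0$. We see that $s_t^{(i)}(x)$ asymptotically commutes with $1\otimes e$, uniformly for $x\le n$. Also $(s_t^{(i)})^*s_t^{(j)}\to\delta_{ij}$, as $h$ is unital. Hence there are $T_1\le T_2\le\cdots$ such that $Y(t,x)^*Y(t,x)$ is invertible for $t\ge T_n$ and $x\le n$.

Follow the segments from $(T_1,0)$ to $(T_n,0)$ and from there to $(T_n,n)$. This joins $Y(T_1,0)$, through left invertible rows, to a row over $D_n$. It does so for every $n$. On the other hand, for some $n\ge2$ a small perturbation joins $Y(T_1,0)$, through left invertible rows, to a row over the algebra $D'$ generated by the $\iota_k(\Oi)$ with $k<n$. Fix this $n$. Taking polar parts, we obtain a path of pairs over $D$ from a pair over $D'$ to a pair over $D_n$.

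Let $P$ and $u$ be as in \ref{TRRT}, and let $j:\Oi\to P$ be a unital embedding. Define $\rho:D\to P$ by $\rho\circ\iota_k=j$ for $k<n$ and $\rho\circ\iota_k=uj(\cdot)u^*$ for $k\ge n$. Applying $\rho$ to the path, we find pairs $(a_1,a_2)$ and $(b_1,b_2)$ in $\Oi$ with $j(a_1)\sim_h uj(b_1)u^*$. The isometries $uj(b_1)u^*$ and $uj(b_2)$ have orthogonal ranges. Moreover $b_2\sim_h a_1$ in $\Oi$, by \ref{Lhom}(3). Therefore
$$
j(a_1)\sim_h uj(b_1)u^*\sim_h uj(b_2)\sim_h uj(a_1).
$$
By \ref{Lhom}(2), $u\in U_0(P)$. This is a contradiction.
\end{proof}

\section{Full monomorphisms}

We need the following special cases of Theorems A and B of \cite{G2}.

\begin{thm}[Gabe]\label{Gabe}
Let $A$ be a separable amenable \CA\ and let $C$ be a unital \CA\ with {\rm (P2)}.

{\rm (1)} Every element of $KK(A,C)$ is the class of a full strongly $\Oi$-stable monomorphism.

{\rm (2)} If $A$ is unital, two unital full strongly $\Oi$-stable monomorphisms $A\to C$ have the same class in $KK(A,C)$ if and only if they are asymptotically unitarily equivalent.
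\end{thm}

\noindent{\bf Proof of Theorem \ref{MT4}}

\begin{proof}
It is standard that asymptotically unitarily equivalent homomorphisms have the same $KK$-class. If $\{v_n\}$ implements an approximate unitary equivalence of $h_1$ and $h_2$, then
$$
H(a)(n)=v_n^*h_1(a)v_n,\qquad H(a)(\infty)=h_2(a)
$$
defines a homomorphism $A\to C(\bar{\mathbb N},C)$. So $[h_1]=[h_2]$ in $KL(A,C)$. The maps in (2) and (3) are therefore well defined.

(1)$\Rightarrow$(2). Surjectivity is \ref{Gabe}(1). Let $h$ be a full monomorphism and $0\ne a\in A_+$. Then $h(a)$ is spectrally full, so
$$
h(a)\oplus h(a)\lesssim1\oplus1\lesssim1\lesssim h(a).
$$
Thus $h(a)$ is properly infinite.

Let $h_1,h_2$ be full, with the same $KK$-class. Suppose first that $A$ is unital. The projections $h_i(1_A)$ are full and properly infinite and have the same $K_0$-class, so they are equivalent. We may assume that both equal $p$. As maps into $pCp$, the $h_i$ are unital and full, and they are strongly $\Oi$-stable by \ref{MT5}(1). They agree in $KK(A,pCp)$, since $pCp$ is a full corner. Now apply \ref{Gabe}(2).

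If $A$ is not unital, then $h_1^+$ and $h_2^+$ are full. They agree in $KK(A^+,C)=KK(A,C)\oplus K_0(C)$, so the unital case applies.

(1)$\Rightarrow$(3). Surjectivity is again \ref{Gabe}(1). Let $h_1,h_2$ be full, with the same $KL$-class. Choose $y\in KK(A,C(\bar{\mathbb N},C))$ which evaluates to $[h_1]$ at each $n$ and to $[h_2]$ at $\infty$. By \ref{Gabe}(1), $y$ is the class of a full monomorphism $H$. Its evaluations $H_n$ and $H_\infty$ are full monomorphisms. By the implication just proved, $H_n$ is asymptotically unitarily equivalent to $h_1$, and $H_\infty$ to $h_2$.

We have $H_n(a)\to H_\infty(a)$ for all $a$. If $A$ is unital, we may conjugate the $H_n$ by unitaries tending to $1$ to arrange $H_n(1_A)=H_\infty(1_A)$ for large $n$. It follows that $h_1$ and $h_2$ are approximately unitarily equivalent.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). Surjectivity for $A={\cal O}_2$ provides a full properly infinite projection $p\in C$. Then $1\oplus1\lesssim p\le1$, so (P2) holds.

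Let $b$ be spectrally full, and let $h$ be the inclusion of $A=C^*(b)$ in $C$. By \ref{Gabe}(1) there is a full strongly $\Oi$-stable $h'$ with the same $KK$-class. By injectivity, $h$ and $h'$ are approximately unitarily equivalent, so $h'(b)\lesssim b$. Since $h'(b)$ is full and properly infinite, $1\lesssim b$. This is (P0).
\end{proof}

\section{Classification of full extensions}

Throughout this section $B$ is non-unital and $\sigma$-unital, and $Q=M(B)/B$. The next lemma is known (see \cite{MT}, \cite{PW} and 4.3 of \cite{GLN}). We include a proof of the form we need.

\begin{Lem}\label{Lfold}
Let $A$ be unital and separable. If $\tau_1,\tau_2:A\to Q$ are asymptotically unitarily equivalent, then there is $v\in Q$ with $vv^*=\tau_1(1_A)$, $v^*v=\tau_2(1_A)$ and $v^*\tau_1(a)v=\tau_2(a)$ for all $a\in A$.
\end{Lem}

\begin{proof}
Lift the path of partial isometries to a bounded continuous path in $M(B)$, by the Bartle--Graves theorem. Sample it at times tending to infinity, to get a sequence $V=\{V_n\}$ with $\|V_{n+1}-V_n\|\to0$. Fix lifts of the elements $\tau_i(a)$, for $a$ in a countable dense set containing $1_A$. Let ${\cal S}$ be the countable $*$-ring of sequences generated by $V$ and these constants. Every $X\in{\cal S}$ is bounded and satisfies $\|X_{n+1}-X_n\|\to0$.

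Take an approximate identity $\{e_n\}$ of $B$ with $e_{n+1}e_n=e_n$, quasi-central for all terms of these sequences. Put $e_0=0$ and $f_n=(e_n-e_{n-1})^{1/2}$. After passing to a subsequence of $\{e_n\}$, we have
\begin{equation}\label{e7}
\sum_n\|f_nX_n-X_nf_n\|<\infty,\qquad \limsup_n\big(\|X_nf_n\|-\|\pi(X_n)\|\big)\le0
\end{equation}
for all $X\in{\cal S}$. Note that $\sum f_n^2=1$ strictly, and $f_nf_m=0$ for $|n-m|\ge2$. So for bounded $\{Z_n\}$ and $|i|\le1$, the series $\sum_nf_nZ_nf_{n+i}$ converges strictly, and its sum lies in $B$ if its terms tend to zero.

Put $\Phi(X)=\pi(\sum_nf_nX_nf_n)$. This map is additive and preserves adjoints. By (\ref{e7}), it sends a constant sequence $x$ to $\pi(x)$, and it vanishes on $X$ if $\pi(X_n)\to0$. For $X,Y\in{\cal S}$ and $|n-m|\le1$ we have $\|X_nf_nf_mY_m-X_nY_nf_nf_m\|\to0$. Hence
$$
\Phi(X)\Phi(Y)=\pi\Big(\sum_{|n-m|\le1}f_nX_nY_nf_nf_m^2\Big)=\Phi(XY).
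$$
It follows that $v=\Phi(V)$ has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MT3}}

\begin{proof}
(1) By \ref{MT4} there is a full $\tau$ with $[\tau]=x$. By (P1) and (P2), every full projection of $Q$ is properly infinite. So $\tau(1_A)\sim p$, and we conjugate $\tau$ by a partial isometry.

(2) The conditions are clearly necessary. If they hold, \ref{MT4} and \ref{Lfold} give $v$ as in \ref{Lfold}. Choose $v'$ with $v'(v')^*=1-\tau_1(1_A)$ and $(v')^*v'=1-\tau_2(1_A)$. Then $v+v'$ is a unitary which implements the equivalence.

(3) Put $p=1-q$. We first show that the $K_1$-classes of the unitaries of $Q$ commuting with $\tau(A)$ form the group $N+R$. Such a unitary is the sum of an arbitrary unitary of $qQq$ and a unitary $w\in pQp$ commuting with $\tau(A)$. So we must show that the classes $[w+q]$ form $N$.

Let $z$ be the generating unitary of $C({\mathbb T})$. Evaluation at $1$ gives a split exact sequence, and hence
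$$
KK(A\otimes C({\mathbb T}),Q)=KK(A,Q)\oplus KK^1(A,Q).
$$
The first component of an element $(x_0,x_1)$ is its restriction to $A\otimes1$, and $(x_0,x_1)$ sends $[1_A\otimes z]$ to $(x_1)_*[1_A]$. A unitary $w$ as above defines a homomorphism $a\otimes z^n\mapsto\tau(a)w^n$. Thus $[w+q]\in N$.

Conversely, let $x_1\in KK^1(A,Q)$. By (1) there is a full monomorphism $\sigma:A\otimes C({\mathbb T})\to Q$ with $\sigma(1)=p$ and class $([\tau],x_1)$. By (2), after conjugating $\sigma$ by a unitary, we have $\sigma(a\otimes1)=\tau(a)$. Then $w=\sigma(1_A\otimes z)$ commutes with $\tau(A)$, and $[w+q]=(x_1)_*[1_A]$.

Now $\ad u\circ\tau$ and $\ad v\circ\tau$ are unitarily equivalent if and only if $u^*yv\in\pi(U(M(B)))$ for some unitary $y$ commuting with $\tau(A)$. This implies $[u]-[v]\in G$.

Suppose conversely that $[u]-[v]\in G$. Then there are such a $y$ and a $W\in U(M(B))$ with $[u^*yv\pi(W)^*]=0$. By Theorem \ref{MT1}, the unitary $u^*yv\pi(W)^*$ lies in $U_0(Q)$, so it lifts to a unitary of $M(B)$. Hence so does $u^*yv$. The last assertion follows because every element of $K_1(Q)$ is the class of a unitary of $Q$.
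\end{proof}

\noindent{\bf Proof of Theorem \ref{MT2}}

\begin{proof}
The map $\tau\mapsto\tau^+$ identifies the unitizably full extensions of $A$ with the unital full extensions of $A^+$. In $KK(A^+,Q)=KK(A,Q)\oplus K_0(Q)$ we have $[\tau^+]=([\tau],[1_Q])$. By \ref{MT3}(1) and (2), the weak unitary equivalence classes correspond bijectively to $KK(A,Q)$.

Since $A^+$ has a character, the map $x\mapsto x_*[1]$ from $KK^1(A^+,Q)$ to $K_1(Q)$ is onto. So $G=K_1(Q)$ in \ref{MT3}(3), and each weak class is a single unitary equivalence class.

For the converse, taking $A={\cal O}_2$ gives (P2), as in the proof of \ref{MT4}. Let $b$ be spectrally full, and let $h,h':C^*(b)\to Q$ be as in that proof. The extensions $t_1h(\cdot)t_1^*$ and $t_1h'(\cdot)t_1^*$ are unitizably full and have the same class. So they are unitarily equivalent, and $1\lesssim h'(b)\lesssim b$. This is (P0). The last assertion follows from Theorem \ref{MT1}.
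\end{proof}

\begin{Remark}\label{Rlast}
With (P2) alone, the classification up to unitary equivalence fails even for unitizably full, strongly $\Oi$-stable extensions of ${\mathbb C}$. Let $P$ and $u$ be as in \ref{TRRT}. Let $t_1,t_2\in P$ be isometries with orthogonal ranges, and put $p=t_1t_1^*$ and $B=C_0({\mathbb R},P)$. Functions which are constant near each end of ${\mathbb R}$ give a unital copy of $P\oplus P$ in $Q$. The extensions defined by
$$
\tau_1(1)=(p,p),\qquad \tau_2(1)=(p,u^*pu)
$$
are weakly unitarily equivalent. Both projections are equivalent to $1$, and both complements dominate a projection equivalent to $1$.

Suppose that $W\in U(M(B))$ implements a unitary equivalence. Then $x\mapsto W(x)^*pW(x)$ is a homotopy from $p$ to $u^*pu$. So $uz^*$ commutes with $p$ for some $z\in U_0(P)$. Write $uz^*=y_1y_2$, with unitaries satisfying $y_1(1-p)=1-p$ and $y_2p=p$. Let
$$
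s=t_1t_2^*+t_2t_1^*+1-t_1t_1^*-t_2t_2^*.
$$
This is a self-adjoint unitary, so $u$ is homotopic to $sy_1sy_2$. But $sy_1sy_2t_1=t_1$, and \ref{Lhom}(2) gives $u\in U_0(P)$. This contradiction shows that $\tau_1$ and $\tau_2$ are not unitarily equivalent.
\end{Remark}

\end{document}
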